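\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,parskip}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\title{On modular invariance and simplicity of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\underline{Abstract.} Kac and Wakimoto conjectured that a conformal vertex algebra with modular character is simple. We show that this is false, even for vertex algebras without zero divisors:

(a) a simple conformal vertex algebra with a non-trivial action of a connected semisimple group has the same character and trace functions as a non-simple one without zero divisors; this applies to the non-trivial modular invariant minimal $W$-algebras of types $D$ and $E$ at negative integer level;

(b) there are counterexamples without zero divisors, strongly generated by three fields, whose simple quotients are not modular invariant.

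We also prove a sharp substitute. A conformal vertex algebra with convergent character and $L_1V_1=0$ is simple as soon as its simple quotient accounts asymptotically for more than half of its character.

\section{Introduction}

Zhu \cite{Zhu96} showed that the normalized characters of a rational lisse vertex algebra span a representation of $\mathrm{SL}_2(\ZZ)$. By \cite{DLN15}, in the self-dual case they are modular functions for a congruence subgroup. Since characters can often be computed when little else is known, one would like to argue in the opposite direction. Dong and Ren \cite{DR18} formulated several converses for simple vertex algebras. One of them, which involves all trace functions of a lisse vertex algebra, is established in \cite{WY26}.

Following \cite{KW24}, call a conformal vertex algebra $V$ \emph{modular invariant} if $\tr_Vq^{L_0-c/24}$, $q=e^{2\pi i\tau}$, converges for $\operatorname{Im}\tau>0$ to a modular function for a congruence subgroup. Kac and Wakimoto proved this property for two families of quantum affine $W$-algebras, and conjectured that it forces $V$ to be simple. This would identify the quantum Hamiltonian reductions that they consider with the simple $W$-algebras.

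We disprove this conjecture. Counterexamples with an ideal of square zero are easy to write down (Proposition 1 and Example 2), so one may hope to save the conjecture by excluding nilpotent ideals. Theorems 1 and 2 show that it is not enough to exclude all zero divisors, even if one also requires strong finite generation, or that all trace functions be those of a simple modular invariant vertex algebra.

The construction in Theorem 1 carries over to vertex algebras Popov's horospherical contraction \cite{Pop86} from invariant theory. The algebras in Theorem 2 lie inside the ``half-lattice'' subalgebras studied in \cite{Liu24}.

In \S4 we show what the character does detect. If $L_1V_1=0$ and $\overline V$ is the simple quotient of $V$, then every composition factor of $V$ is asymptotically at least as large as $\overline V$. This gives a criterion of simplicity with the optimal constant $\frac12$. Asymptotics of characters, introduced in \cite{KW88}, were used in a related way in \cite{AvEM24} to find collapsing admissible levels.

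These results fall short of the deeper problems in this circle. We do not decide the simplicity conjecture for quotients of universal $W$-algebras, or for lisse vertex algebras without zero divisors. Nor do we settle whether a rational vertex algebra must be lisse or modular invariant. For that problem see \cite{DGRZ26} in the strongly finitely generated case, and \cite{DRXZ26} in the unitary case.

\section{Main Theorem}

All vertex algebras are over $\CC$ and purely even. A conformal vertex algebra is assumed to have an $L_0$-eigenspace decomposition
\[
V=\bigoplus_{n\in\frac12\ZZ_{\ge0}}V_n,\qquad \dim V_n<\infty,\qquad V_0=\CC\vac .
\]
We denote the conformal vector by $\omega$ and put $\ch_V(q)=\tr_Vq^{L_0}$. For $a\in V_h$ we write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$ and $a_k=a_{(k+h-1)}$ for $k\in h+\ZZ$. We put $a_k=0$ for other $k$, and extend $a\mapsto a_k$ linearly. Thus $a_k$ lowers the weight by $k$.

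Ideals of $V$ are the same as submodules, and they are graded. Hence $V$ has a unique maximal ideal $N$, which lies in $V_{>0}$. Put $\overline V=V/N$. We say that $V$ is \emph{integral} (has no zero divisors) if $Y(a,z)b\ne0$ for all non-zero $a,b\in V$. We use two standard facts \cite[\S4.5]{LL04}:
\begin{equation}\label{span}
\text{the ideal generated by $b$ is spanned by the $a_{(j)}b$, $a\in V$, $j\in\ZZ$;}
\end{equation}
\begin{equation}\label{dom}
\text{a simple vertex algebra is integral.}
\end{equation}

\underline{Theorem 1}. Let $V$ be a simple conformal vertex algebra. Let $G$ be a connected semisimple algebraic group acting non-trivially on $V$ by automorphisms that fix $\omega$, the action on each $V_n$ being algebraic. Then there are a conformal vertex algebra $V^\flat\supset V^G$ with conformal vector $\omega$, an action of $G$ on it by automorphisms, and a linear isomorphism $\iota:V^\flat\to V$, with the following properties.

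(a) $\iota$ commutes with $G$ and with the modes of all vectors of $V^G$.

(b) For all $a\in V^\flat$ we have
\begin{equation}\label{traces}
\tr_{V^\flat}a_0\,q^{L_0}=\tr_V\iota(a)_0\,q^{L_0}.
\end{equation}

(c) $V^\flat$ is integral.

(d) $V^\flat$ is not simple. It has infinite length, and its simple quotient is $V^G$.

In particular, if $V$ is modular invariant, then $V^\flat$ is integral, modular invariant and not simple.

We construct $V^\flat$ and then establish two lemmas. Fix a maximal torus of $G$ and a maximal unipotent subgroup $U$ normalized by it. For a dominant weight $\lambda$, let $E_\lambda$ be the irreducible $G$-module with highest weight vector $e_\lambda$, and let $V^\lambda\subset V$ be the space of $U$-invariant vectors of weight $\lambda$. Then $V^0=V^G$, and
\begin{equation}\label{hw}
a_{(j)}b\in V^{\lambda+\mu}\qquad\text{for } a\in V^\lambda,\ b\in V^\mu .
\end{equation}

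Let $R\subset\CC[G]$ be the algebra of functions invariant under right translation by $U$, with $G$ acting by left translation. By the Peter--Weyl theorem,
\begin{equation}\label{pw}
R=\bigoplus_\lambda R_\lambda,\qquad R_\lambda\simeq E_\lambda,\qquad R_0=\CC,\qquad R_\lambda R_\mu\subset R_{\lambda+\mu}.
\end{equation}
The last inclusion holds because the $R_\lambda$ are the weight spaces for the right action of the torus, with weights depending additively on $\lambda$.

View $R$ as a commutative vertex algebra with zero translation operator, and put
\[
V^\flat=\bigoplus_\lambda R_\lambda\otimes V^\lambda\ \subset\ R\otimes V .
\]
By (\ref{hw}) and (\ref{pw}) this is a vertex subalgebra, graded by the monoid of dominant weights. Its component of degree $0$ is $V^G$, and $1\otimes\omega$ is a conformal vector for it. The group $G$ acts by automorphisms through the factor $R$.

Fix identifications $R_\lambda=E_\lambda$, with $e_0=1$. Each $v\in V^\lambda$ defines a unique $G$-map $\phi_v:E_\lambda\to V$ with $\phi_v(e_\lambda)=v$. Put $\iota(r\otimes v)=\phi_v(r)$. This is the isotypic decomposition of $V$, so $\iota$ is a graded $G$-isomorphism, and it is the identity on $V^G$.

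\underline{Lemma 1}. The vertex algebra $V^\flat$ is integral.

\underline{Proof}. An element of $R\otimes V$ is a regular map from $G$ to a finite-dimensional subspace of $V$. Evaluation at a point of $G$ is a homomorphism of vertex algebras $R\otimes V\to V$. Let $a,b\in V^\flat$ be non-zero. Since $G$ is irreducible, there is $g\in G$ with $a(g)\ne0$ and $b(g)\neq0$. By (\ref{dom}), $Y(a(g),z)b(g)\ne0$, and therefore $Y(a,z)b\ne0$.

\underline{Lemma 2}. The vertex algebra $V^G$ is simple.

\underline{Proof}. Let $0\ne b\in V^G$. By (\ref{span}), $\vac$ is a finite sum of vectors $a_{(j)}b$ with $a\in V$. The $G$-equivariant projection $P:V\to V^G$ sends $a_{(j)}b$ to $P(a)_{(j)}b$. Hence $\vac$ lies in the ideal of $V^G$ generated by $b$.

\underline{Proof of Theorem 1}. A mode $x$ of a vector of $V^G$ commutes with $G$, so $\phi_{xv}=x\phi_v$. This gives (a), and it gives (\ref{traces}) for $a\in V^G$.

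Let $a\in R_\lambda\otimes V^\lambda$ with $\lambda\ne0$. On $V^\flat$ the operator $a_0$ shifts the degree by $\lambda$, so the left side of (\ref{traces}) is zero. For each $n$, the linear function $v\mapsto\tr_{V_n}v_0$ on $V$ is $G$-invariant, so it vanishes on the isotypic component of type $\lambda$. Thus the right side is zero too, which proves (b). Part (c) is Lemma 1.

For (d), let $|\lambda|$ be the value of $\lambda$ on the sum of the positive coroots. It is a positive integer for every dominant $\lambda\ne0$. The subspaces
\[
I_j=\bigoplus_{|\lambda|\ge j}R_\lambda\otimes V^\lambda
\]
are ideals, and $\bigcap_jI_j=0$. We have $I_1\ne0$, because $G$ is connected and acts non-trivially. If $0\ne a\in I_1$ and $0\ne b\in I_j$, then by Lemma 1 some $a_{(n)}b$ is a non-zero vector of $I_{j+1}$. So all $I_j$ are non-zero, and $V^\flat$ has infinite length. Finally, $V^\flat/I_1=V^G$ is simple by Lemma 2.

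\underline{Example 1}. Let $V=W_k^{min}(\mathfrak g)$, where either $\mathfrak g=E_6,E_7,E_8$ and $k$ is an integer with $-h^\vee/6\le k<0$, or $\mathfrak g=D_n$, $n\ge4$, $k\in\{-1,-2\}$ and $(n,k)\ne(4,-2)$. These simple vertex algebras are modular invariant by \cite[Theorem 3]{KW24}.

By \cite{KW04}, in type $E$ they contain primary currents for $\mathfrak{sl}_6$, $\mathfrak{so}_{12}$, $E_7$, respectively, of level $k+h^\vee/6+1$. In type $D_n$ they contain primary $\mathfrak{sl}_2$-currents of level $k+n-2$. These levels are non-zero, so the currents are non-zero in $V$. Their zero modes therefore integrate to an action as in Theorem 1.

Hence each of these $W$-algebras shares its character with an integral vertex algebra of infinite length. By (a) this remains true if the variables of the maximal torus of $G$ are included.

\underline{Remark 1}. The lowest weights of the ideals $I_j$ tend to infinity, because $\bigcap I_j=0$ and the weight spaces are finite-dimensional. So the class of $\omega$ in the Zhu algebra of $V^\flat$ has infinitely many eigenvalues on modules, and $V^\flat$ is not lisse, even when $V$ is.

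\section{A counterexample with three strong generators}

Let $h(z)$ be a free boson, $[h_i,h_j]=i\delta_{i,-j}$. Let $\pi_\lambda$ be its Fock module with highest weight vector $e^\lambda$, where $h_0e^\lambda=\lambda e^\lambda$. Denote by $\pi_0^+$ the fixed subalgebra of the involution $h\mapsto-h$ of $\pi_0$. It is simple, and it is strongly generated by $\omega$ and a vector $J$ of weight $4$ \cite{DN99}.

Fix an integer $m\ge2$ and put $\alpha=\sqrt{2m}$. In the lattice vertex algebra $V_{\ZZ\alpha}=\bigoplus_{n\in\ZZ}\pi_{n\alpha}$, of central charge $1$, consider the conformal subalgebra
\[
B_m=\pi_0^+\oplus\bigoplus_{n\ge1}\pi_{n\alpha}.
\]

\underline{Theorem 2}. The vertex algebra $B_m$ is integral, modular invariant, and strongly generated by $\omega$, $J$ and $e^\alpha$. It is not simple, and its simple quotient $\pi_0^+$ is not modular invariant.

For a conformal vertex algebra $V$, let $C_1(V)$ be the span of $L_{-1}V$ and of the vectors $a_{(-1)}b$ with $a,b\in V_{>0}$. It contains $a_{(-j)}b$ for all $j\ge1$ and $a,b\in V_{>0}$. A graded subspace of $V_{>0}$ that spans $V_{>0}/C_1(V)$ strongly generates $V$ \cite{Li99}.

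\underline{Lemma 3}. For $\lambda=n\alpha$, $n\ge1$, we have $\pi_\lambda\subset\CC e^\lambda+C_1(B_m)$.

\underline{Proof}. Filter $\pi_\lambda$ by the degree in the variables $h_{-1},h_{-2},\dots$. For $i,j\ge1$ the vector $u=h_{-i}h_{-j}\vac$ lies in $\pi_0^+$. The operator $u_{(-1)}$ is $h_{-i}h_{-j}$ plus quadratic terms that contain some $h_k$ with $k\ge0$, and these terms raise the degree by at most $1$. Hence, modulo $C_1(B_m)$, every monomial of degree $d\ge2$ is a combination of monomials of smaller degree.

It remains to show that $h_{-k}e^\lambda\in C_1(B_m)$ for all $k\ge1$. For $k=1$ this follows from $L_{-1}e^\lambda=\lambda h_{-1}e^\lambda$. For $k\ge1$ we have
\begin{align*}
L_{-1}h_{-k}e^\lambda&=\lambda h_{-1}h_{-k}e^\lambda+k\,h_{-k-1}e^\lambda,\\
(h_{-1}h_{-k}\vac)_{(-1)}e^\lambda&=h_{-1}h_{-k}e^\lambda+\lambda\big(k+(-1)^{k-1}\big)h_{-k-1}e^\lambda .
\end{align*}
Both vectors lie in $C_1(B_m)$, and therefore so does
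\[
\Big(k-\lambda^2\big(k+(-1)^{k-1}\big)\Big)h_{-k-1}e^\lambda .
\]
The coefficient is negative, since $\lambda^2\ge4$ and $k+(-1)^{k-1}\ge k/2$.

\underline{Proof of Theorem 2}. Being a subalgebra of a simple vertex algebra, $B_m$ is integral by (\ref{dom}). The sum of the $\pi_{n\alpha}$, $n\ge1$, is a non-zero ideal with quotient $\pi_0^+$.

For $n\ge1$ the vector $e^{(n+1)\alpha}$ is a non-zero multiple of $e^\alpha_{(-2mn-1)}e^{n\alpha}$, so it lies in $C_1(B_m)$. By Lemma 3, the vectors $\omega$, $J$, $e^\alpha$ span $(B_m)_{>0}$ modulo $C_1(B_m)$. So they strongly generate $B_m$.

The trace of the involution on $\pi_0$ is $\prod_{j\ge1}(1+q^j)^{-1}$. Hence
\begin{equation}\label{orb}
\tr_{\pi_0^+}q^{L_0-1/24}=\frac1{2\eta(\tau)}+\frac{\eta(\tau)}{2\eta(2\tau)},
\end{equation}
and adding the characters $q^{mn^2}/\eta(\tau)$ of the $\pi_{n\alpha}$ gives
\begin{equation}\label{chB}
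\tr_{B_m}q^{L_0-1/24}=\frac{\sum_{n\in\ZZ}q^{mn^2}}{2\eta(\tau)}+\frac{\eta(\tau)}{2\eta(2\tau)} .
\end{equation}
Each term of (\ref{chB}) is a quotient of two modular forms of weight $\frac12$ for a congruence subgroup, and the denominators have no zeros in the upper half-plane. So $B_m$ is modular invariant.

For $\tau=it$, $t\to0^+$, the function (\ref{orb}) is asymptotic to $\frac12t^{1/2}e^{\pi/12t}$. A non-zero modular function is asymptotic to $Ae^{\gamma/t}$ for constants $A\neq0$ and $\gamma$, as one sees from its expansion at the cusp $0$. So (\ref{orb}) is not a modular function.

\underline{Remark 2}. The function (\ref{chB}) is the normalized character of the fixed subalgebra $V_{\ZZ\alpha}^+$ of the standard involution of $V_{\ZZ\alpha}$.

If zero divisors are allowed, the character almost never forces simplicity.

\underline{Proposition 1}. Let $V$ be a conformal vertex algebra of central charge $c$. All conformal vertex algebras with central charge $c$ and character $\ch_V$ are simple if and only if $V$ is the simple Virasoro vertex algebra $\mathrm{Vir}_c$.

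\underline{Proof}. In any conformal vertex algebra of central charge $c$, the subalgebra generated by $\omega$ maps onto $\mathrm{Vir}_c$. So an algebra with the character of $\mathrm{Vir}_c$ is isomorphic to $\mathrm{Vir}_c$.

Conversely, let $V$ be simple and different from $\mathrm{Vir}_c$. Then the subalgebra $S$ generated by $\omega$ is proper. In $V\otimes\CC[\varepsilon]/(\varepsilon^2)$ take the subalgebra $S\oplus\varepsilon V$ and divide it by the ideal $\varepsilon S$. The result,
\begin{equation}\label{sq}
S\oplus\varepsilon(V/S),
\end{equation}
has the same central charge and character as $V$, and $\varepsilon(V/S)$ is a non-zero proper ideal in it.

\underline{Example 2}. The construction (\ref{sq}) makes sense for any proper conformal subalgebra $S\subset V$. Take $V=V_{\ZZ\alpha}$ and $S=V_{2\ZZ\alpha}$. Both $S$ and its irreducible module $V/S$ are $C_2$-cofinite \cite{ABD04}. So (\ref{sq}) is lisse, modular invariant and not simple.

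\section{An asymptotic criterion of simplicity}

Let $V$ be a conformal vertex algebra. By a \emph{positive energy module of lowest weight} $h\in\mathbb R$ we mean a $V$-module $M=\bigoplus_{j\in\frac12\ZZ_{\ge0}}M(j)$, where $L_0=h+j$ on $M(j)$, $\dim M(j)<\infty$ and $M(0)\ne0$. In this section $0<q<1$, and a divergent series has the value $+\infty$.

\underline{Theorem 3}. Suppose that $L_1V_1=0$, and let $M$ be a positive energy $V$-module of lowest weight $h$. Then
\begin{equation}\label{main}
\tr_Mq^{L_0}\ \ge\ q^h\,\ch_{\overline V}(q).
\end{equation}

Note that $M$ need not be a module over $\overline V$. Define a bilinear form on each $V_n$ by $a_{(2n-1)}b=(a,b)\vac$, and let $r_n$ be its rank.

\underline{Lemma 4}. If $L_1V_1=0$, then $r_n=\dim\overline V_n$.

\underline{Proof}. We may assume that $n>0$. Let $\epsilon:V\to V_0=\CC$ be the projection. Then $\epsilon L_{-1}=\epsilon L_1=0$. By (\ref{span}), a homogeneous vector $b$ lies in $N$ if and only if $\epsilon(Y(a,z)b)=0$ for all $a\in V$. In particular $N\cap V_n$ lies in the right kernel of the form. We prove the reverse inclusion.

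The space $V_{>0}$ is a module over the copy of $\mathfrak{sl}_2$ spanned by $L_{-1},L_0,L_1$, and all its weights are positive. Hence $V_{>0}=\bigoplus_{s>0}\CC[L_{-1}]Q_s$, where $Q_s=V_s\cap\ker L_1$. For $a\in Q_s$ and $b\in Q_t$, the relation $[L_1,a_k]=(s-1-k)a_{k+1}$ gives
\[
0=\epsilon(L_1a_{t-1}b)=(s-t)\,\epsilon(a_tb).
\]
Using also $\epsilon L_{-1}=0$, we obtain
\begin{equation}\label{two}
\epsilon\big(Y(L_{-1}^ia,z)L_{-1}^jb\big)=
\begin{cases}(-1)^j(a,b)\,\partial_z^{i+j}z^{-2s}&\text{if }s=t,\\ 0&\text{if }s\ne t.\end{cases}
\end{equation}

Let $b=\sum_sL_{-1}^{n-s}b^s$, $b^s\in Q_s$, lie in the right kernel of the form on $V_n$. Pairing it with $L_{-1}^{n-s}a$ and using (\ref{two}), we get $(a,b^s)=0$ for all $a\in Q_s$. Then (\ref{two}) shows that $\epsilon(Y(a,z)b)=0$ for all $a\in V$, so $b\in N$.

\underline{Lemma 5}. For every positive energy $V$-module $M$ and every $n\in\frac12\ZZ_{\ge0}$,
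\begin{equation}\label{half}
\sum_{j\le n}\dim M(j)\ \ge\ \frac12\sum_{j\le n}r_j .
\end{equation}

\underline{Proof}. Choose $v\in M(0)$ and a linear function $v^*$ on $M(0)$ with $v^*(v)=1$. Put
\[
K=\{a\in V_{\le n}\mid a_{-j}v=0\ \text{ for }0\le j\le n\}.
\]
The codimension of $K$ in $V_{\le n}$ is at most the left side of (\ref{half}). For $a\in K$ we have $a_kv=0$ for all $k\ge-n$.

Write $a^t$ for the component of weight $t$ of a vector $a$. For $s\le n$, let $K_s\subset V_s$ be the space of the components $a^s$ of the vectors $a\in K\cap V_{\le s}$. Then $\dim K=\sum_s\dim K_s$, and $K_0=0$.

We claim that the form vanishes on $K_s\times K_s$ for $s>0$. Let $a,b\in K\cap V_{\le s}$. By the commutator formula, for $k\in s+\ZZ$,
\[
v^*\big([a_k,b_{-k}]v\big)=\sum_{t,u}\ \sum_{i\ge0}\binom{k+t-1}{i}\,v^*\big((a^t_{(i)}b^u)_0\,v\big),
\]
where $t,u\le s$ run over $s+\ZZ$. We have $a^t_{(i)}b^u=0$ for $i>t+u-1$. So the right side is a polynomial in $k$ of degree at most $2s-1$, and its coefficient of $k^{2s-1}$ is $(a^s,b^s)/(2s-1)!$.

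The left side vanishes at the $2s+1$ points $k=-s,-s+1,\dots,s$, because there $a_kv=b_{-k}v=0$. Hence the polynomial is zero, and $(a^s,b^s)=0$.

A subspace on which a bilinear form of rank $r$ vanishes has codimension at least $r/2$. Thus $\dim V_s-\dim K_s\ge r_s/2$. Summing over $s\le n$ gives (\ref{half}).

\underline{Proof of Theorem 3}. Multiply (\ref{half}) by $(1-q^{1/2})q^n$ and sum over $n$. By Lemma 4 we get
\[
q^{-h}\tr_Mq^{L_0}\ge\tfrac12\ch_{\overline V}(q).
\]
The factor $\frac12$ is removed by the classical tensor power trick. The vertex algebra $V^{\otimes p}$ again satisfies the hypothesis of the theorem. Its simple quotient is $\overline V^{\otimes p}$, which is simple by the density theorem, since the module $\overline V$ is irreducible and has only scalar endomorphisms. Applying the last inequality to the module $M^{\otimes p}$, we find
\[
\big(q^{-h}\tr_Mq^{L_0}\big)^p\ge\tfrac12\ch_{\overline V}(q)^p .
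\]
Taking $p$-th roots and letting $p\to\infty$ gives (\ref{main}).

\underline{Corollary 1}. Let $V$ be a conformal vertex algebra whose character converges for $0<q<1$, for instance a modular invariant one. Let $S\subset V$ be a conformal subalgebra with $L_1S_1=0$, and let $\overline S$ be its simple quotient.

(a) The length of $V$ as an $S$-module is at most $\liminf_{q\to1}\ch_V(q)/\ch_{\overline S}(q)$.

(b) If $\limsup_{q\to1}\ch_{\overline S}(q)/\ch_V(q)>\frac12$, then $V=S$ and $V$ is simple.

(c) If $L_1V_1=0$, then $V$ is simple if and only if
\[
\limsup_{q\to1}\ \ch_{\overline V}(q)/\ch_V(q)>\tfrac12 .
\]

\underline{Proof}. Take a chain of $S$-submodules from $0$ to $V$ with $\ell$ non-zero successive quotients, of lowest weights $h_1,\dots,h_\ell$. By Theorem 3,
\[
\ch_V(q)\ge(q^{h_1}+\dots+q^{h_\ell})\ch_{\overline S}(q),
\]
which gives (a). Under the hypothesis of (b), the $S$-module $V$ is irreducible by (a). Both $S$ and the maximal ideal of $V$ are $S$-submodules, so $S=V$ and the ideal is zero. Part (c) is the case $S=V$.

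\underline{Remark 3}. The constant $\frac12$ cannot be lowered: in Example 2 the ratio $\ch_{\overline V}/\ch_V$ tends to $\frac12$. For the algebras $V^\flat$ of Theorem 1, if $L_1V_1=0$ and the character converges, the ratio tends to $0$ by Corollary 1(a). Thus modular invariance does not imply simplicity, but the leading asymptotics of the character, compared with those of the simple quotient, decide it.

\end{document}
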